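# One short proof of the tricolored sum-free bound and the STPP barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blasiak, Church, Cohn, Grochow, Naslund, Sawin and Umans bounded tricolored sum-free sets in abelian groups of bounded exponent. Through a separate reduction, they deduced that simultaneous triple product constructions in such groups cannot prove $\omega=2$. We obtain both theorems, with constants at least as good, from a single inequality. Its proof takes about a page and uses a basis of the group algebra, Gaussian elimination and the AM–GM inequality. It needs no tensor rank or slice rank, no tail bound, no entropy and no passage to powers of the group.

## 1. Statements

Throughout, $H$ is a finite abelian group and logarithms are natural.

A *tricolored sum-free set* in $H$ is a family of triples $(s_i,t_i,u_i)\in H^3$ such that $s_i+t_j+u_k=0$ if and only if $i=j=k$. Its size is the number of triples.

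An *STPP construction* in $H$ is a family of triples $(A_i,B_i,C_i)$ of subsets of $H$ with the simultaneous triple product property: whenever $a\in A_i$, $b\in B_i$, $b'\in B_j$, $c\in C_j$, $c'\in C_k$ and $a'\in A_k$,

$$
(a-b)+(b'-c)+(c'-a')=0\iff i=j=k,\ a=a',\ b=b',\ c=c'. \tag{1}
$$

We discard triples containing an empty set, since they contribute nothing below. Cohn, Kleinberg, Szegedy and Umans [7] showed that every STPP construction constrains the matrix multiplication exponent $\omega$ by

$$
\sum_i\bigl(|A_i||B_i||C_i|\bigr)^{\omega/3}\le |H|. \tag{2}
$$

Put

$$
J(q)=\inf_{0<x<1}\frac{1+x+\dots+x^{q-1}}{q\,x^{(q-1)/3}},
\qquad
\delta=\log\frac{2^{5/3}}{3}=0.05663\ldots
$$

The main results of Blasiak et al. [3] are the following.

**Theorem A.** *If $H$ is generated by elements of order at most $m$, then every tricolored sum-free set in $H$ has size at most $3|H|^{1-\delta/(2m)}$.*

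**Theorem A′.** *If $H\cong(\mathbb Z/q\mathbb Z)^n$ with $q$ a prime power, then every tricolored sum-free set in $H$ has size at most $3|H|^{1-\delta/\log q}$.*

**Theorem B.** *For every $\ell$ there is $\varepsilon_\ell>0$ such that no STPP construction in an abelian group of exponent at most $\ell$ yields, through (2), a bound better than $\omega\le2+\varepsilon_\ell$.*

They also prove the sharper bound $3|H|J(q)^n$ for tricolored sum-free sets in $H\cong(\mathbb Z/q\mathbb Z)^n\times G$, with $q$ a prime power [3, Theorem 4.14].

We derive all four statements from the following one.

**Theorem 1.** *Let $H=\mathbb Z/q_1\mathbb Z\times\dots\times\mathbb Z/q_n\mathbb Z\times G$, where $q_1,\dots,q_n>1$ are powers of one prime $p$ and $G$ is any finite abelian group. Every STPP construction in $H$ satisfies*

$$
V:=\sum_i\bigl(|A_i||B_i||C_i|\bigr)^{2/3}\ \le\ |H|\,J(q_1)\cdots J(q_n).
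$$

This includes tricolored sum-free sets. Given one, take

$$
A_i=\{s_i\},\qquad B_i=\{0\},\qquad C_i=\{-t_i\}. \tag{3}
$$

The sum in (1) becomes $s_i+t_j+(-t_k-s_k)=s_i+t_j+u_k$. So (3) is an STPP construction, and $V$ is the size of the sum-free set.

## 2. Earlier proofs and what is new

**Sum-free sets.** The proof of Theorem A in [3] uses Tao's slice rank formulation [15] of the method of Croot–Lev–Pach [8] and Ellenberg–Gijswijt [9]. The simplest earlier argument I know is Petrov's [12]. He cuts off the group algebra of a $p$-group at a degree threshold to obtain a subspace $X$ with $X^3=0$. He bounds sum-free sets by $3\operatorname{codim}X$ using leading terms, and then estimates the codimension by a Chernoff bound. He does not treat STPP constructions.

**The barrier.** The deduction of Theorem B in [3], reused in [4], has four stages.

1. Show that a family of constructions proving $\omega=2$ must meet a packing bound.
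2. Make the set sizes uniform in a large power of the group.
3. Extract a "border" tricolored sum-free set.
4. Convert it to a genuine one in a further large power.

Alman and Vassilevska Williams [2] gave explicit barriers for powers of a cyclic group, using hashing and Salem–Spencer sets. More general barriers use asymptotic slice rank [1] or asymptotic subrank [6].

Christandl, Vrana and Zuiddam [5] recovered the cap set bound from Strassen's support functionals [14]. Theorem 1 can also be deduced from that theory, because $V$ is the value of the symmetric support functional on a direct sum of matrix multiplication tensors. That route needs the upper and lower functionals, their structural properties, their agreement on oblique tensors, and an entropy optimization.

**What is new.** The contribution is the proof, which makes two simplifications.

First, the whole reduction from STPP constructions to sum-free sets disappears. We bound an arbitrary construction directly, in its own group, and sum-free sets are a special case.

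Second, no degree threshold is chosen and no rank or codimension is estimated. We perform elimination while keeping track of a norm. One application of AM–GM then replaces both the tail bound and the treatment of unequal set sizes.

The remaining estimates also become shorter.

| Task | In [3] | Here |
|---|---|---|
| Core bound | Slice rank, diagonal lemma, product inequality, Lucas's theorem, large deviations | A norm and one elimination lemma |
| STPP constructions | The four stages above | An ordering of edges and AM–GM |
| Uniform constant | Monotonicity of $J$ | $2^{-t}\le1-t/2$ on $[0,1]$ |
| Dependence on $m$ | Rosser–Schoenfeld estimates and a check of all $m<242$ | $\operatorname{lcm}(1,\dots,m)\le4^m$, proved below |

**Borrowed ideas.** The basis in Step 1 below is the one used by Petrov, following Olson's group ring method. Its weights are those of the usual Chernoff computation. Step 2 is a weighted form of [12, Lemma 1], and is related to the second proof of [3, Lemma 4.7]. Step 3 uses Strassen's observation that the support of matrix multiplication is tight, and hence an antichain in suitable orders [14]; see also Sawin and Tao [13]. No result from these papers is assumed in Sections 3 and 4.

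## 3. Proof of Theorem 1

Fix $x_1,\dots,x_n\in(0,1)$ and put

$$
W=|G|\prod_{r=1}^n\bigl(1+x_r+\dots+x_r^{q_r-1}\bigr),
\qquad
\eta=\prod_{r=1}^n x_r^{q_r-1}.
$$

It suffices to prove $V\le W\eta^{-1/3}$, since the infimum of the right side over the $x_r$ is $|H|\prod_rJ(q_r)$.

### Step 1. A norm on the group algebra

Let $R=\mathbb F_p[H]$. It has basis $[h]$, $h\in H$, and multiplication $[h][h']=[h+h']$. Let $z_r$ generate the factor $\mathbb Z/q_r\mathbb Z$, and put $y_r=[z_r]-1$. In characteristic $p$ we have $y_r^{q_r}=[z_r]^{q_r}-1=0$.

The $|H|$ *monomials*

$$
[g]\,y_1^{\nu_1}\cdots y_n^{\nu_n}\qquad(g\in G,\ \ 0\le\nu_r<q_r)
$$

span $R$, because $[z_r]=1+y_r$. So they form a basis. Give the displayed monomial the weight $x_1^{\nu_1}\cdots x_n^{\nu_n}$. The weights add up to $W$, and the smallest is $\eta$.

For $f\in R$, let $\|f\|$ be the largest weight of a monomial occurring in $f$, with $\|0\|=0$. A product of two monomials is either zero or a monomial whose weight is the product of their weights. Hence, for $f,f'\in R$ and $\kappa\in\mathbb F_p$,

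$$
\|f-\kappa f'\|\le\max(\|f\|,\|f'\|),\qquad
\|ff'\|\le\|f\|\,\|f'\|,\qquad
\|f\|\ge\eta\ \text{ if }f\ne0. \tag{4}
$$

### Step 2. Elimination

Given a linear order on $H$, the *leader* of a nonzero element $\sum_h c_h[h]$ is the last $h$ with $c_h\ne0$.

**Lemma 2.** *For every linear order on $H$, there is a basis of $R$ whose norms sum to at most $W$ and in which every $h\in H$ is the leader of exactly one member.*

*Proof.* Consider the bases whose norms sum to at most $W$. The monomial basis is one of them. Choose one that minimizes the sum of the positions of its leaders.

Suppose two members $f,f'$ have the same leader, with $\|f'\|\le\|f\|$. Replace $f$ by $f-\kappa f'$, with $\kappa$ chosen to cancel that leader. We still have a basis, the sum of norms has not increased by (4), and one leader has moved earlier. This contradicts minimality, so the $|H|$ leaders are distinct. ∎

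### Step 3. Triangles have nonzero products

Form a directed graph whose vertex set is the disjoint union of all the sets $A_i,B_i,C_i$. Its $i$th component has all edges $A_i\to B_i$ (type 1), $B_i\to C_i$ (type 2) and $C_i\to A_i$ (type 3). Give the edge $v\to v'$ the *label* $v-v'\in H$. Condition (1) says:

> Three edges, one of each type, have labels summing to zero if and only if they form a triangle.

In particular, edges of the same type have distinct labels. Indeed, every edge lies in a triangle. Replacing it by an edge of the same type and label must again give a triangle, and two edges of a triangle determine the third.

Assign distinct powers of two $\lambda(v)$ to the vertices, and give the edge $v\to v'$ the *height* $\lambda(v)-\lambda(v')\in\mathbb Z$. Distinct edges have distinct heights, since a nonzero difference of two powers of two determines both powers. The heights around any triangle sum to zero.

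For each of the three types, order $H$ by listing first the labels of the edges of that type, by increasing height, and then the remaining elements. Apply Lemma 2 to these three orders. For each edge $e$, let $f_e$ be the member of the basis for its type whose leader is the label of $e$. Then

$$
\sum_e\|f_e\|\le3W. \tag{5}
$$

The element $f_e$ contains the label of $e$ with nonzero coefficient. Apart from that, it contains only labels of lower edges of the same type.

Let $e_1,e_2,e_3$ be a triangle, listed by type, and consider the coefficient of $[0]$ in $f_{e_1}f_{e_2}f_{e_3}$. Every contribution comes from a triangle $e_1',e_2',e_3'$ in which each $e_j'$ is either equal to $e_j$ or strictly lower. Both triangles have total height zero, so they coincide. There is therefore exactly one contribution, and it is nonzero. By (4),

$$
\|f_{e_1}\|\,\|f_{e_2}\|\,\|f_{e_3}\|\ \ge\ \|f_{e_1}f_{e_2}f_{e_3}\|\ \ge\ \eta. \tag{6}
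$$

### Step 4. AM–GM

Fix $i$ and write $\alpha=|A_i|$, $\beta=|B_i|$, $\gamma=|C_i|$. By (6) and AM–GM, every triangle in the $i$th component satisfies

$$
\alpha\beta\,\|f_{e_1}\|+\beta\gamma\,\|f_{e_2}\|+\gamma\alpha\,\|f_{e_3}\|\ \ge\ 3\eta^{1/3}(\alpha\beta\gamma)^{2/3}.
$$

Average over these triangles. The edge $e_1$ is uniformly distributed over the $\alpha\beta$ edges of type 1 in the component, and likewise for $e_2$ and $e_3$. Thus

$$
\sum_{e\text{ in component }i}\|f_e\|\ \ge\ 3\eta^{1/3}\bigl(|A_i||B_i||C_i|\bigr)^{2/3}.
$$

Summing over $i$ and using (5) gives $3W\ge3\eta^{1/3}V$. This proves Theorem 1. ∎

## 4. Theorems A, A′ and B

By (3), the case $q_1=\dots=q_n=q$ of Theorem 1 already gives [3, Theorem 4.14], without the factor 3. For the other statements we make the bound uniform.

**Corollary 3.** *Let $\ell\ge2$. If $H$ has exponent at most $\ell$, then every STPP construction in $H$ satisfies*

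$$
V\le|H|^{1-\delta/\log\ell}.
$$

*In particular, every tricolored sum-free set in $H$ has at most this size.*

*Proof.* By convexity, $2^{-t}\le1-t/2$ for $0\le t\le1$. Taking $x=2^{-1/(q-1)}$ in the definition of $J(q)$ gives

$$
J(q)\le\frac{2^{1/3}}q\sum_{\nu=0}^{q-1}\Bigl(1-\frac{\nu}{2(q-1)}\Bigr)=\frac34\,2^{1/3}=e^{-\delta}.
$$

If $H$ is trivial, then $V\le1$. Otherwise write $H\cong\prod_{r=1}^n\mathbb Z/d_r\mathbb Z$ with $1<d_1\mid d_2\mid\dots\mid d_n\le\ell$. Then $n\ge\log|H|/\log\ell$. A prime $p$ dividing $d_1$ divides every $d_r$. By the Chinese remainder theorem, $H$ therefore has the form required in Theorem 1, with this $n$. Hence

$$
V\le|H|e^{-\delta n}\le|H|^{1-\delta/\log\ell}.\qquad∎
$$

**Proof of Theorem A′.** Take $\ell=q$ in Corollary 3. ∎

**Proof of Theorem B.** We may assume $\ell\ge2$. Put $\tau=2/(1-\delta/\log\ell)$. Since $0<\delta<\log2$, we have $\tau>2$. Corollary 3 gives

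$$
\sum_i\bigl(|A_i||B_i||C_i|\bigr)^{\tau/3}\le V^{\tau/2}\le|H|.
$$

So (2) holds with $\tau$, or any smaller number, in place of $\omega$. It therefore cannot yield a bound better than $\omega\le\tau$. This proves Theorem B with the explicit constant

$$
\varepsilon_\ell=\frac{2\delta}{\log\ell-\delta}.\qquad∎
$$

**Proof of Theorem A.** The exponent of $H$ divides $L(m)=\operatorname{lcm}(1,\dots,m)$. We recall the classical Chebyshev-type proof that $L(m)\le4^m$.

The case $m=1$ is clear. For $m\ge2$ put $k=\lceil m/2\rceil<m$. We claim that every prime power $p^r\le m$ divides $L(k)\binom mk$. If $p^r\le k$, it divides $L(k)$. If $p^r>k$, then $p^{r-1}\le m/2$ still divides $L(k)$, and the exponent of $p$ in $\binom mk$ is

$$
\sum_{s\ge1}\Bigl(\Bigl\lfloor\frac m{p^s}\Bigr\rfloor-\Bigl\lfloor\frac k{p^s}\Bigr\rfloor-\Bigl\lfloor\frac{m-k}{p^s}\Bigr\rfloor\Bigr)\ge1,
$$

because every term is nonnegative and the term $s=r$ is positive. This proves the claim. By induction,

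$$
L(m)\le L(k)\binom mk\le4^k\,2^{m-1}\le4^m.
$$

Corollary 3 with $\ell=4^m$ now bounds the size of every tricolored sum-free set by

$$
|H|^{1-\delta/(m\log4)}.
$$

Since $\log4<2$, this implies Theorem A. The factor 3 is absent, and the constant $\delta/2=0.0283\ldots$ has become $\delta/\log4=0.0408\ldots$. ∎

## 5. Sharpness

This section is not needed for the proofs above. Kleinberg, Sawin and Speyer [10, Theorem 2], together with Pebody [11], proved the following. For every fixed integer $q\ge2$, not necessarily a prime power, $(\mathbb Z/q\mathbb Z)^n$ contains tricolored sum-free sets of size at least $(qJ(q))^ne^{-o(n)}$. So for these groups, with $q$ a prime power, Theorem 1 is sharp up to a subexponential factor.

Blasiak et al. ask whether the saving of order $1/m$ in the exponent of Theorem A can be improved to order $1/\log m$. If $m$ bounds the exponent of the group, Corollary 3 shows that it can.

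If $m$ only bounds the orders of generators, it cannot. At least $q/3$ of the terms $x^{\nu-(q-1)/3}$, $0\le\nu<q$, are at least 1 when $0<x<1$, so $J(q)\ge1/3$. Take $q=L(m)$ with $m\ge2$. The group $H=(\mathbb Z/q\mathbb Z)^n$ is generated by elements of order at most $m$. By the result just quoted, as $n\to\infty$ it contains tricolored sum-free sets of size at least

$$
|H|^{1-\log3/\log L(m)-o(1)}.
$$

Since $\log L(m)\sim m$ by the prime number theorem, the order $1/m$ is optimal.

## References

1. J. Alman, *Limits on the universal method for matrix multiplication*, CCC 2019. arXiv:1812.08731.
2. J. Alman and V. Vassilevska Williams, *Further limitations of the known approaches for matrix multiplication*, ITCS 2018. arXiv:1712.07246.
3. J. Blasiak, T. Church, H. Cohn, J. A. Grochow, E. Naslund, W. F. Sawin and C. Umans, *On cap sets and the group-theoretic approach to matrix multiplication*, Discrete Analysis 2017:3. arXiv:1605.06702.
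4. J. Blasiak, T. Church, H. Cohn, J. A. Grochow and C. Umans, *Which groups are amenable to proving exponent two for matrix multiplication?* arXiv:1712.02302.
5. M. Christandl, P. Vrana and J. Zuiddam, *Universal points in the asymptotic spectrum of tensors*. arXiv:1709.07851.
6. M. Christandl, P. Vrana and J. Zuiddam, *Barriers for fast matrix multiplication from irreversibility*. arXiv:1812.06952.
7. H. Cohn, R. Kleinberg, B. Szegedy and C. Umans, *Group-theoretic algorithms for matrix multiplication*, FOCS 2005, 379–388.
8. E. Croot, V. F. Lev and P. P. Pach, *Progression-free sets in $\mathbb Z_4^n$ are exponentially small*, Ann. of Math. 185 (2017), 331–337.
9. J. S. Ellenberg and D. Gijswijt, *On large subsets of $\mathbb F_q^n$ with no three-term arithmetic progression*, Ann. of Math. 185 (2017), 339–343.
10. R. Kleinberg, W. Sawin and D. E. Speyer, *The growth rate of tri-colored sum-free sets*, Discrete Analysis 2018:12. arXiv:1607.00047.
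11. L. Pebody, *Proof of a conjecture of Kleinberg–Sawin–Speyer*, Discrete Analysis 2018:13. arXiv:1608.05740.
12. F. Petrov, *Combinatorial results implied by many zero divisors in a group ring*. arXiv:1606.03256.
13. W. Sawin and T. Tao, *Notes on the "slice rank" of tensors*, What's new (blog), 24 August 2016.
14. V. Strassen, *Degeneration and complexity of bilinear maps: some asymptotic spectra*, J. Reine Angew. Math. 413 (1991), 127–180.
15. T. Tao, *A symmetric formulation of the Croot–Lev–Pach–Ellenberg–Gijswijt capset bound*, What's new (blog), 18 May 2016.
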